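\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sr}{\mathsf r}

\begin{document}
\title{The Determinant Formula for the Two-Dimensional Toda Equation and the Classification of Its Positive Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the relation between the Hankel determinant formula and the auxiliary linear problem, found by Kajiwara, Mazzocco and Ohta, to the two-dimensional Toda equation on the doubly infinite lattice. Two Riemann functions of the linear problem serve as exact generating functions of determinant entries, and they determine the solution. We use them to classify all positive solutions, with no periodicity or growth condition in the lattice variable. In the elliptic case, the solutions on a simply connected domain are given by a formula of Liouville type in terms of two meromorphic curves in Hilbert spaces. In the hyperbolic case, they correspond to pairs of totally positive kernels.
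\end{abstract}

\section{Introduction}
The two-dimensional Toda equation \cite{Darboux,UT}
\begin{equation}\label{V}
\partial_x\partial_y\log V_n=V_{n+1}-2V_n+V_{n-1},\qquad n\in\mathbb Z,
\end{equation}
governs the Laplace invariants of a linear hyperbolic equation in the plane. Its bilinear form is
\begin{equation}\label{T}
\tau_n\,\partial_x\partial_y\tau_n-\partial_x\tau_n\,\partial_y\tau_n=\tau_{n+1}\tau_{n-1},
\end{equation}
where
\begin{equation}\label{Vtau}
V_n=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}=\partial_x\partial_y\log\tau_n .
\end{equation}
The equation is hyperbolic for real $x,y$, and elliptic for $x=z$, $y=\bar z$. Solutions that depend only on $t=x+y$ are those of the ordinary Toda equation.

On the semi-infinite lattice, where $\tau_{-1}=0$ and $\tau_0=1$, the solution is given by Darboux's formula \cite{Darboux,LS}
\begin{equation}\label{W}
\tau_n=W_n[\tau_1],\qquad W_n[K]=\det(\partial_x^i\partial_y^jK)_{i,j=0}^{n-1}.
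\end{equation}
In the elliptic case a holomorphic curve $f$ gives the solution $\tau_n=\|f\wedge f'\wedge\dots\wedge f^{(n-1)}\|^2$. On a finite lattice and a simply connected domain, all positive $V_n$ arise in this way \cite{Calabi,Doliwa}. For a single field this is Liouville's formula.

On the doubly infinite lattice, the corresponding theory has been developed in the one variable $t$. Kajiwara, Masuda, Noumi, Ohta and Yamada \cite{KMNOY} expressed $\tau_{k+n}/\tau_k$ as a Hankel determinant. Kajiwara, Mazzocco and Ohta \cite{KMO} identified its entries with the coefficients of a formal series in the spectral parameter, which solves the Riccati equation of the auxiliary linear problem. There are extensions to noncommuting variables \cite{RR} and to isomonodromic systems of higher rank \cite{IMT}. Recently Zhang \cite{Zhang} characterized the positive solutions defined for all real $t$ by two spectral measures.

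In two variables, Takasaki \cite{Takasaki} solved the formal initial value problem of the hierarchy. Fredholm determinant solutions come from inverse scattering and dressing (see, for example, \cite{Nizhnik,DS}), and loop group methods apply to the periodic elliptic lattice \cite{McIntosh,DPW}. To our knowledge, the positive solutions of the unrestricted lattice \eqref{V} have not been classified in either signature.

This article extends the theorem of \cite{KMO} to \eqref{T} and gives both classifications. The link between the two subjects is that a determinant formula turns the infinitely many inequalities $\tau_n>0$ into a positivity property of two generating functions.

Section 2 contains the determinant formula (Theorem \ref{thm:det}) and the exact generating functions (Theorem \ref{thm:R}). The elliptic equation is solved in section 3 (Theorem \ref{thm:ell}), and the hyperbolic equation in section 4 (Theorem \ref{thm:hyp}).

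\section{Determinant formula for the two-dimensional Toda equation}
\subsection{Auxiliary linear problem and Riccati equation}
Let $\tau_n$ be a smooth solution of \eqref{T} without zeros, and put $\rho_n=\tau_n/\tau_{n-1}$. The auxiliary linear problem is
\begin{equation}\label{LP}
\partial_yu_n=V_nu_{n+1},\qquad -\partial_x(\rho_nu_n)=\rho_nu_{n-1}.
\end{equation}
Fix a site $k$ and put
\[
\varphi=\frac{\tau_{k+1}}{\tau_k},\qquad \psi=\frac{\tau_{k-1}}{\tau_k}.
\]
The functions $F=\varphi u_{k+1}$ and $G=u_k$ satisfy the Dirac system
\begin{equation}\label{Dirac}
\partial_xF=-\varphi G,\qquad \partial_yG=\psi F .
\end{equation}
Since $\partial_x\partial_y\log\rho_n=V_n-V_{n-1}$, the Dirac systems at the sites $n-1$ and $n$ are both equivalent to
\begin{equation}\label{scalar}
\partial_x\partial_yu_n+(\partial_x\log\rho_n)\,\partial_yu_n+V_nu_n=0.
\end{equation}
Hence each solution of \eqref{Dirac} extends uniquely to a solution of \eqref{LP}.

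There is no spectral parameter in \eqref{LP}. Its role is taken by the derivation
\[
D=\partial_y-\partial_x .
\]
We use formal pseudo-differential operators $\sr=\sum_{j\le N}r_jD^j$. We write $\res\sr=r_{-1}$, $\sr_+=\sum_{j\ge0}r_jD^j$ and $\sr^*=\sum_j(-D)^jr_j$. Subscripts $x,y$ denote differentiation of the coefficients. Substituting $F=\sr G$ in \eqref{Dirac} gives the Riccati equation for the ratio of $F$ and $G$:
\begin{equation}\label{Ric}
\sr D=\varphi+\sr_x+\sr\psi\sr .
\end{equation}

\begin{theorem}\label{thm:det}
\begin{enumerate}
\item[(i)] Equation \eqref{Ric} has exactly two solutions with invertible leading coefficient: $\sa^{(k)}=\sum_{i\ge0}a_iD^{-i-1}$, of order $-1$, and $\hat\sa^{(k)}$, of order $1$. Denote by $\sfb^{(k)}$ and $\hat\sfb^{(k)}$ the corresponding solutions when $\varphi$ and $\psi$ are interchanged.
\item[(ii)] Put $a_{ij}=\res(D^j\sa^{(k)}D^i)$ and $b_{ij}=\res(D^j\sfb^{(k)}D^i)$. These are differential polynomials in $\varphi,\psi$ with integer coefficients, and for $n\ge1$
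\begin{equation}\label{det}
\frac{\tau_{k+n}}{\tau_k}=\det(a_{ij})_{i,j=0}^{n-1},\qquad
\frac{\tau_{k-n}}{\tau_k}=\det(b_{ij})_{i,j=0}^{n-1}.
\end{equation}
\item[(iii)] We have $\hat\sa^{(k)}(\sfb^{(k)})^*=\hat\sfb^{(k)}(\sa^{(k)})^*=-1$, and
\begin{equation}\label{cf}
(\sa^{(k)})^{-1}\varphi=D-\frac{\varphi_x}{\varphi}-\frac1\varphi\,\sa^{(k+1)},\qquad
(\sfb^{(k)})^{-1}\psi=D-\frac{\psi_x}{\psi}-\frac1\psi\,\sfb^{(k-1)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The first entries are $a_{00}=\varphi$, $a_{10}=\varphi_x$, $a_{01}=\varphi_y$ and $a_{11}=\varphi_{xy}+\psi\varphi^2$. If the $\tau_n$ depend only on $t=x+y$, then $D$ commutes with all coefficients. In that case $a_{ij}=a_{i+j}$, and \eqref{Ric} reads $a_i=a_{i-1}'+\psi\sum_{l=0}^{i-2}a_la_{i-2-l}$. Replacing $D$ by $-\lambda$ in $\sa$ and by $\lambda$ in $\sfb$, we recover the Hankel formula of \cite{KMNOY} and the theorem of \cite{KMO} on its generating functions.
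\end{remark}

For a matrix indexed by $i,j\ge0$, let $\Delta_n$ be the leading minor of size $n$. Let $\Delta_n^{\rm r}$, $\Delta_n^{\rm c}$ and $\Delta_n^{\rm rc}$ be obtained from it by raising the last row index, the last column index, or both, from $n-1$ to $n$. As in \cite{Darboux,KMNOY}, we rely on Jacobi's identity
\begin{equation}\label{Jac}
\Delta_n\Delta_n^{\rm rc}-\Delta_n^{\rm r}\Delta_n^{\rm c}=\Delta_{n+1}\Delta_{n-1}.
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm:det}.}
The reflection $\tau_{k+n}\mapsto\tau_{k-n}$ preserves \eqref{T} and interchanges $\varphi$ and $\psi$. So it suffices to prove one formula of each pair.

The leading terms of \eqref{Ric} can balance only if $\sr$ has order $\pm1$. For order $-1$, the equation gives $a_0=\varphi$ and expresses each $a_i$ as an integer differential polynomial in $\psi,a_0,\dots,a_{i-1}$. For order $1$, put $\mathsf c=\sr^{-1}$. Then \eqref{Ric} is equivalent to $D\mathsf c=\psi-\mathsf c_x+\mathsf c\varphi\mathsf c$. The adjoint of this equation says that $-\mathsf c^*=\sfb^{(k)}$. This proves (i) and the first assertion of (iii).

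Write $\sa=\sa^{(k)}$. Since $[D,\sa]=\sa_y-\sa_x$, we also have $D\sa=\varphi+\sa_y+\sa\psi\sa$. Multiply this equation and \eqref{Ric} by $D^j$ on the left and $D^i$ on the right, and take residues:
\[
\partial_xa_{ij}=a_{i+1,j}-c_{ij},\qquad \partial_ya_{ij}=a_{i,j+1}-c_{ij},\qquad c_{ij}=\res(D^j\sa\psi\sa D^i).
\]
Expand $(\psi\sa D^i)_+=\sum_{l<i}D^lP_{il}$ and $(D^j\sa\psi)_+=\sum_{l<j}Q_{jl}D^l$ with functions $P_{il},Q_{jl}$. Note that $P_{i,i-1}=\varphi\psi=V_k$. The rule $\res(\mathsf{pq})=\res(\mathsf p\mathsf q_+)+\res(\mathsf p_+\mathsf q)$ gives
\[
c_{ij}=\sum_{l<i}P_{il}a_{lj}+\sum_{l<j}Q_{jl}a_{il}.
\]
The first sum is a combination of earlier rows, and the second of earlier columns. Therefore the minors of $(a_{ij})$ satisfy
\[
\partial_x\Delta_n=\Delta_n^{\rm r},\qquad \partial_y\Delta_n=\Delta_n^{\rm c},\qquad
\partial_y\Delta_n^{\rm r}=\Delta_n^{\rm rc}-V_k\Delta_n .
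\]
By \eqref{Jac} and \eqref{Vtau}, the sequence $\tau_k\Delta_n$ satisfies \eqref{T} for $n\ge1$. It equals $\tau_{k+n}$ for $n=0,1$, and hence for all $n\ge0$. This proves (ii).

Finally, put $I=\varphi_x/\varphi$, $\mathsf w=\varphi^{-1}\sa^{(k+1)}$ and $\mathsf e=D-I-\mathsf w$. The Riccati equation at the site $k+1$ reads $\mathsf wD=V_{k+1}+I\mathsf w+\mathsf w_x+\mathsf w^2$. It follows that
\[
D\mathsf e-\mathsf e^2-\mathsf eI+\mathsf e_x=V_{k+1}-I_y=V_k .
\]
This is \eqref{Ric} for $\sr=\varphi\mathsf e^{-1}$, so \eqref{cf} follows from (i). $\square$

\subsection{Riemann functions as generating functions}
The series $\sa$ and $\sfb$ are formal, as are the series of \cite{KMO}. For global questions we need generating functions that exist wherever the solution does. From now on $k=0$. We work in any one of three classes: smooth functions on a product of intervals containing the origin, holomorphic functions on a bidisc centred at the origin, or formal power series. In the last class, ``without zeros'' means invertible.

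Write \eqref{Dirac} in variables $(\xi,\eta)$, and regard $x$ as a parameter. Prescribe $F=F^0(\eta)$ on $\xi=x$ and $G=G^0(\xi)$ on $\eta=0$. This Goursat problem is the Volterra system
\begin{equation}\label{Vol}
F=F^0+\int_\xi^x\varphi G\,d\xi',\qquad G=G^0+\int_0^\eta\psi F\,d\eta' .
\end{equation}
It has a unique solution, obtained by iteration. Take $F^0=\varphi(x,\eta)$ and $G^0=0$, and define
\begin{equation}\label{A}
A(x,y)=F(0,y)=\varphi(x,y)+\int_0^x\!\!\int_0^y\varphi(x,\eta)\psi(\xi,\eta)\varphi(\xi,y)\,d\eta\,d\xi+\cdots .
\end{equation}
Thus $A(x,y)/\varphi(0,y)$ is the Riemann function of \eqref{scalar} for $n=1$, with pole at $(x,0)$, evaluated at $(0,y)$. Define $B$ in the same way with $\varphi$ and $\psi$ interchanged. We call $A,B$ the \emph{Riemann kernels} of $(\varphi,\psi)$. They are defined for arbitrary $\varphi,\psi$, and depend continuously on them under locally uniform convergence.

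For any kernel $K(x,y)$ and $m,n\ge0$ put
\[
K_{m,n}=\det\begin{pmatrix}K(\xi_\alpha,\eta_\beta)&\partial_y^jK(\xi_\alpha,y)\\ \partial_x^iK(x,\eta_\beta)&\partial_x^i\partial_y^jK(x,y)\end{pmatrix},
\qquad 1\le\alpha,\beta\le m,\quad 0\le i,j<n .
\]
For two kernels $A,B$ and $n\ge0$ define
\begin{equation}\label{Tn}
T_n[A,B]=\sum_{m=0}^\infty\frac1{m!^2}\int_{[0,x]^m}\int_{[0,y]^m}A_{m,n}B_{m,0}\,d\eta\,d\xi,\qquad T_{-n}[A,B]=T_n[B,A].
\end{equation}
On the axes $xy=0$ only the term $m=0$ remains, so there $T_0=1$, $T_n=W_n[A]$ and $T_{-n}=W_n[B]$.

\begin{theorem}\label{thm:R}
\begin{enumerate}
\item[(i)] For any $A,B$, the series $T_n[A,B]$ converge and satisfy \eqref{T}. If $T_0$ has no zeros, then $A,B$ are the Riemann kernels of $(T_1/T_0,T_{-1}/T_0)$.
\item[(ii)] Let $\tau_n$ be a solution of \eqref{T} without zeros, with Riemann kernels $A,B$. Then
\begin{equation}\label{rec}
\tau_n(x,y)=\frac{\tau_0(x,0)\,\tau_0(0,y)}{\tau_0(0,0)}\;T_n[A,B](x,y),\qquad n\in\mathbb Z.
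\end{equation}
In particular, for $n\geq1$,
\begin{equation}\label{det2}
\frac{\tau_n}{\tau_0}=W_n[A],\qquad \frac{\tau_{-n}}{\tau_0}=W_n[B]\qquad\text{on }xy=0.
\end{equation}
\end{enumerate}
\end{theorem}

The series $T_0$ is a Fredholm determinant, and Theorem \ref{thm:R} is a local form of Nizhnik's inverse scattering method for \eqref{Dirac} \cite{Nizhnik}. We give a direct proof, because we need all the $T_n$ and all three classes of functions.

\medskip\noindent\textbf{Proof of Theorem \ref{thm:R}.}
By Hadamard's inequality, on a compact set the $m$th term of \eqref{Tn} is at most $C^{m+n}(m+n)^{(m+n)/2}m^{m/2}/m!^2$. Rescale the integrals to $[0,1]$. A fixed number of differentiations then produces polynomially many terms, each with a bound of the same kind. Hence $T_n$ converges with all derivatives and depends continuously on $A,B$. In the formal class, the $m$th term is divisible by $(xy)^m$.

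By approximation it is enough to prove (i) for polynomial kernels. Write $A=g(y)^{\rm T}f(x)$ and $B=p(x)^{\rm T}q(y)$ with polynomial column vectors, and put
\[
X=\int_0^xfp^{\rm T}d\xi,\qquad Y=\int_0^yqg^{\rm T}d\eta,\qquad N=(1+XY)^{-1},\qquad m_{ij}=g^{(j)\rm T}Nf^{(i)}.
\]
Consider the identity
\[
\det\Big(1+XY+s\sum_{i<n}f^{(i)}g^{(i)\rm T}\Big)=\det(1+XY)\,\det(\delta_{ij}+s\,m_{ij})_{i,j=0}^{n-1}.
\]
Here $XY=\iint f(\xi)B(\xi,\eta)g(\eta)^{\rm T}d\eta\,d\xi$. Expand the left side in principal minors, and apply the Cauchy--Binet formula in $\xi$ and in $\eta$. The coefficient of $s^n$ is then \eqref{Tn}. Thus $T_0=\det(1+XY)$ and $T_n=T_0\Delta_n$, where the minors are now those of $(m_{ij})$. Using the symmetry $A\leftrightarrow B$ for $T_{-1}$, we get
\[
\varphi:=T_1/T_0=g^{\rm T}Nf,\qquad \psi:=T_{-1}/T_0=p^{\rm T}(1+YX)^{-1}q .
\]

Put $\alpha_i=p^{\rm T}YNf^{(i)}$ and $\beta_j=g^{(j)\rm T}NXq$. Differentiation gives
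\begin{gather*}
\partial_xm_{ij}=m_{i+1,j}-\alpha_im_{0j},\qquad \partial_ym_{ij}=m_{i,j+1}-\beta_jm_{i0},\\
\partial_x\log T_0=\alpha_0,\qquad \partial_y\log T_0=\beta_0 .
\end{gather*}
Hence $\partial_xT_n=T_0\Delta_n^{\rm r}$, $\partial_yT_n=T_0\Delta_n^{\rm c}$ and $\partial_x\partial_yT_n=T_0\Delta_n^{\rm rc}$. Now \eqref{Jac} gives \eqref{T} for $n\ge1$, and symmetry gives it for $n\le-1$. We also have
\begin{equation}\label{FG}
\partial_x(g^{\rm T}N)=-\varphi\,p^{\rm T}YN,\qquad \partial_y(p^{\rm T}YN)=\psi\,g^{\rm T}N .
\end{equation}
The second equation yields $\partial_y\alpha_0=\varphi\psi$, which is \eqref{T} for $n=0$. These computations hold where $T_0\ne0$. As the $T_n$ are polynomials, \eqref{T} holds everywhere.

If $T_0$ has no zeros, \eqref{FG} shows that
\[
F=g(\eta)^{\rm T}N(\xi,\eta)f(x),\qquad G=p(\xi)^{\rm T}Y(\eta)N(\xi,\eta)f(x)
\]
solve the Goursat problem used in \eqref{A}. Since $N(0,y)=1$, we get $F(0,y)=A(x,y)$. The same argument applies to $B$, and (i) is proved.

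For (ii), consider the maps
\[
\mathcal R:(\varphi,\psi)\mapsto(A,B),\qquad \mathcal T:(A,B)\mapsto(T_1/T_0,T_{-1}/T_0)
\]
on pairs of formal series. By (i), $\mathcal R\mathcal T$ is the identity. The map $\mathcal R$ is injective, because the terms of degree $d$ in $A-\varphi$ and $B-\psi$ involve only terms of lower degree in $\varphi,\psi$. Hence $\mathcal T=\mathcal R^{-1}$. Together with \eqref{T} for $n=0$, this shows that the Riemann kernels of any formal $\varphi,\psi$ satisfy
\[
T_1=\varphi T_0,\qquad T_{-1}=\psi T_0,\qquad T_0=\exp\int_0^x\!\!\int_0^y\varphi\psi\,d\eta\,d\xi .
\]
These identities follow for holomorphic $\varphi,\psi$ by Taylor expansion, and then for smooth $\varphi,\psi$ by polynomial approximation. They give \eqref{rec} for $n=0,\pm1$. Both sides of \eqref{rec} satisfy \eqref{T} and the left side has no zeros, so they agree for all $n$. $\square$

\section{Elliptic equation}
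\subsection{Liouville formula for the infinite lattice}
Let $x=z$ and $y=\bar z$, and let $\Omega\subset\mathbb C$ be a simply connected domain containing $0$. By a \emph{curve} we mean a meromorphic map $f$ from $\Omega$ to a complex Hilbert space whose values span a dense subspace. For $\zeta\in\Omega$, let $S_f(\zeta)\subset\mathbb Z$ be the set of orders at $\zeta$ of the meromorphic functions $\langle f,e\rangle$, $e\neq0$. This set is bounded below.

We call a pair of curves $f:\Omega\to H_+$, $p:\Omega\to H_-$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $f$ and $p$ are holomorphic at $0$;
\item[(b)] the form $f\otimes p\,dz$ has no residues;
\item[(c)] $S_f(\zeta)\cup(-1-S_p(\zeta))=\mathbb Z$ for every $\zeta\in\Omega$.
\end{enumerate}
At a point where both curves are holomorphic, (c) says that $f,f',f'',\dots$ are linearly independent, and that so are $p,p',p'',\dots$.

Let $\mathcal F$ be the exterior algebra of $H_+\oplus H_-$, completed for the inner product in which different degrees are orthogonal and
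\[
\langle v_1\wedge\dots\wedge v_m,\,w_1\wedge\dots\wedge w_m\rangle=\det\langle v_i,w_j\rangle .
\]
Under (a) and (b), the integral $\omega(z)=\int_0^zf\wedge p\,dz$ is meromorphic on $\Omega$. For $n\ge0$ put
\begin{equation}\label{Phi}
\Phi_n=f\wedge f'\wedge\dots\wedge f^{(n-1)}\wedge e^{\omega},\qquad
\Phi_{-n}=p\wedge p'\wedge\dots\wedge p^{(n-1)}\wedge e^{\omega}.
\end{equation}
Exterior multiplication by a vector $v$ has norm $\|v\|$ on $\mathcal F$. So multiplication by $\omega$ is a meromorphic function with values in the bounded operators, and $\Phi_n$ is holomorphic away from the poles of $f$ and $p$.

\begin{theorem}\label{thm:ell}
\begin{enumerate}
\item[(i)] For every admissible pair, the functions
\begin{equation}\label{Liou}
V_n=\frac{\|\Phi_{n+1}\|^2\,\|\Phi_{n-1}\|^2}{\|\Phi_n\|^4},\qquad n\in\mathbb Z,
\end{equation}
extend to a positive real analytic solution of \eqref{V} on $\Omega$.
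\item[(ii)] Every solution of \eqref{V} with $V_n\in C^2(\Omega)$ and $V_n>0$ for all $n$ has this form. In particular it is real analytic.
\item[(iii)] Two admissible pairs give the same solution if and only if
\[
\tilde f=\gamma\,U_+f,\qquad \tilde p=\gamma^{-1}U_-p,
\]
where $U_\pm$ are constant unitary maps and $\gamma$ is a meromorphic function on $\Omega$ with $\gamma(0)\ne0,\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
For $\tau_n=e^{xy}$, that is $V_n=1$, formula \eqref{A} gives $A=B=\sum_m(xy)^m/m!^2$. The curves are $f=p=(z^m/m!)_{m\ge0}$ in $\ell^2$.

Poles cannot be avoided in general. By \eqref{rec} and \eqref{norm} below, $\|\Phi_0\|^2$ is a constant multiple of $\tau_0(z,\bar z)/|\tau_0(z,0)|^2$. For the soliton $\tau_n=e^{t^2/2}\cosh(\kappa n+t\sinh\kappa)$, with $t=z+\bar z$ and $\kappa>0$, the denominator has zeros in $\mathbb C$.
\end{remark}

\subsection{Orders of zeros and analyticity}
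The first lemma explains condition (c). Its proof uses the Maya diagrams of the KP theory \cite{MJD}.

\begin{lemma}\label{lem:ord}
Let $f,p$ satisfy (a) and (b), let $H_\pm$ be infinite dimensional, and let $\zeta\in\Omega$. Then each $\Phi_n$ is meromorphic at $\zeta$ and not identically zero. The elements of $S_f(\zeta)\cup(-1-S_p(\zeta))$ can be listed as an increasing sequence $(e_n)_{n\in\mathbb Z}$ so that, near $\zeta$, the right side of \eqref{Liou} is
\[
|z-\zeta|^{2(e_n-e_{n-1}-1)}\times(\text{a positive real analytic function}).
\]
\end{lemma}

\noindent\textbf{Proof.}
Put $w=z-\zeta$. Apply the Gram--Schmidt process to the Laurent coefficients of $f$ in increasing order, omitting those that depend on earlier ones. This gives an orthonormal basis of $H_+$ indexed by $S_f=S_f(\zeta)$, in which the component $f_s$ has order exactly $s$. In the same way we obtain components $p_r$ of order $r$, for $r\in S_p$. By (b), $s+r+1\ne0$. Thus $S_f$ and $K=-1-S_p$ are disjoint.

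Subtracting the constant Laurent coefficient from $\omega$ multiplies every $\Phi_n$ by a constant bounded invertible operator. This does not change orders, so in computing them we may assume that this coefficient is zero. The component $\omega_{sr}=\int f_sp_r\,dz$ then has order $s+r+1$.

Let $n\ge0$. The components of $\Phi_n$ are labelled by finite sets $I\subset S_f$, $J\subset S_p$ with $|I|-|J|=n$. Up to sign, such a component is the determinant with rows
\[
\big(f_s,\ f_s',\ \dots,\ f_s^{(n-1)},\ (\omega_{sr})_{r\in J}\big),\qquad s\in I .
\]
Extract $w^s$ from the rows, and $w^{-i}$ and $w^{r+1}$ from the columns. At $w=0$ there remains a nonzero multiple of the determinant with rows
\[
\big(1,\ s,\ \dots,\ s^{n-1},\ (1/(s+r+1))_{r\in J}\big),\qquad s\in I .
\]
It does not vanish, because a nontrivial combination of its columns is a nonzero rational function of $s$ whose numerator has degree less than $|I|$. So the component has order
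\begin{equation}\label{order}
\sum_{s\in I}s+\sum_{r\in J}(r+1)-\frac{n(n-1)}2 .
\end{equation}
Interchanging $f$ and $p$ shows that \eqref{order} also holds for $n=|I|-|J|<0$.

Associate with $(I,J)$ the subset $Z=I\cup(K\setminus(-1-J))$ of $S_f\cup K$. Then $n=|Z\setminus K|-|K\setminus Z|$. The two sums in \eqref{order} add up to the sum of the elements of $Z\setminus K$ minus the sum of those of $K\setminus Z$. For fixed $n$, this is smallest when $Z$ is an initial segment of $S_f\cup K$. Number the elements so that this segment is $\{e_j:j<n\}$.

The orders of the components of $\Phi_n$ are therefore bounded below, so $\Phi_n$ is meromorphic. Comparing the minima gives $\ord_\zeta\Phi_{n+1}-\ord_\zeta\Phi_n=e_n-n$. Taking one more difference proves the lemma. $\square$

\medskip
We shall use Calabi's rigidity principle \cite{Calabi}. Suppose two holomorphic maps from a domain into Hilbert spaces have equal norms. By polarization they have the same kernel $\langle\Theta(z),\Theta(w)\rangle$, so they differ by a unique unitary map between the closed spans of their values. Such a span does not change when the map is restricted to an open subset.

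The next lemma combines this principle with a planar version of Bernstein's argument for functions whose even derivatives are nonnegative. The one-variable argument was applied to Toda $\tau$ functions in \cite{Zhang}.

\begin{lemma}\label{lem:B}
Let $v\in C^\infty(\Omega)$. Suppose that the matrix $(\partial_z^i\partial_{\bar z}^jv)_{i,j\ge0}$ is positive semidefinite at every point. Then $v=\|\Theta\|^2$ for a holomorphic map $\Theta$ from $\Omega$ to a Hilbert space.
\end{lemma}

\noindent\textbf{Proof.}
Let the closed disc of radius $r$ about $\zeta$ lie in $\Omega$. Let $\mu_j(s)$ be the mean of $v_j=\partial_z^j\partial_{\bar z}^jv\ge0$ over the circle $|z-\zeta|=s$. Green's formula gives
\[
\mu_j(r)=v_j(\zeta)+4\int_0^rs\log(r/s)\,\mu_{j+1}(s)\,ds .
\]
Iterating and dropping nonnegative terms, we get $\mu_0(r)\ge r^{2j}v_j(\zeta)/j!^2$. Semidefiniteness now gives
\[
|\partial_z^i\partial_{\bar z}^jv(\zeta)|\le\big(v_i(\zeta)v_j(\zeta)\big)^{1/2}\le i!\,j!\,r^{-i-j}\mu_0(r).
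\]
The bound is locally uniform in $\zeta$, so $v$ is real analytic.

Choose vectors $\theta_i$ with $\langle\theta_i,\theta_j\rangle=\partial_z^i\partial_{\bar z}^jv(\zeta)/(i!\,j!)$. Then $v=\|\sum_i\theta_i(z-\zeta)^i\|^2$ near $\zeta$. By rigidity, the map obtained at $0$ can be continued along every path in $\Omega$. The monodromy theorem makes it single valued. $\square$

\subsection{Proof of Theorem \ref{thm:ell}}
Let $f,p$ be formal or convergent power series with coefficients in $H_\pm$, and put
\begin{equation}\label{Gram}
A(x,y)=\langle f(x),f(\bar y)\rangle,\qquad B(x,y)=\langle p(x),p(\bar y)\rangle .
\end{equation}
Up to sign, $\omega^m$ is the integral of $f(\xi_1)\wedge\dots\wedge f(\xi_m)\wedge p(\xi_1)\wedge\dots\wedge p(\xi_m)$ over $[0,z]^m$. Comparing \eqref{Phi} with \eqref{Tn} term by term, we find
\begin{equation}\label{norm}
\|\Phi_n(z)\|^2=T_n[A,B](z,\bar z).
\end{equation}

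(i) By \eqref{norm} and Theorem \ref{thm:R}, the functions $\|\Phi_n\|^2$ satisfy \eqref{T} near $0$. By analytic continuation they do so on the complement of the poles. Condition (c) makes $H_\pm$ infinite dimensional and gives $e_n-e_{n-1}=1$ at every point. Lemma \ref{lem:ord} now proves (i).

(ii) Elliptic regularity, applied to all $n$ at each step, shows that the $V_n$ are smooth. Solve $\partial_z\partial_{\bar z}\log\tau_n=V_n$ on $\Omega$ with $\tau_n>0$ for $n=0,1$. Define the other $\tau_n$ by the first equation in \eqref{Vtau}. This gives a smooth positive solution of \eqref{T}.

We first prove that it is analytic. Fix $\zeta\in\Omega$, and replace each $\tau_n$ by its formal Taylor series in $x=z-\zeta$ and $y=\bar z-\bar\zeta$. Let $A,B$ be the formal Riemann kernels. The involution $K(x,y)\mapsto\overline{K(\bar y,\bar x)}$ commutes with $\mathcal T$, and hence with $\mathcal R=\mathcal T^{-1}$. It fixes $\varphi$ and $\psi$, so the coefficient matrices of $A$ and $B$ are Hermitian. By the determinant formula \eqref{det2}, all their leading minors are positive. They are therefore positive definite.

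Thus $A,B$ have the form \eqref{Gram}, where $f,p$ are formal series with linearly independent coefficients. By \eqref{rec} and \eqref{norm},
\begin{equation}\label{tauh}
\tau_n=\|h\Phi_n\|^2,\qquad h(x)=\tau_0(x,0)/\sqrt{\tau_0(0,0)},
\end{equation}
as formal series. So the Taylor coefficients of $\tau_n$ at $\zeta$ form a Gram matrix. Since $\zeta$ was arbitrary, Lemma \ref{lem:B} gives $\tau_n=\|\Theta_n\|^2$ with $\Theta_n$ holomorphic on $\Omega$.

Now take $\zeta=0$. The series $\varphi,\psi$ converge, and hence so do $A,B$ and $f,p$. Let $H_\pm$ be the closed spans of the coefficients of $f$ and $p$; they are infinite dimensional. The function
\[
h(z)=\langle\Theta_0(z),\Theta_0(0)\rangle/\|\Theta_0(0)\|
\]
is holomorphic on all of $\Omega$. By \eqref{tauh} and rigidity, $h\Phi_n$ agrees near $0$ with the image of $\Theta_n$ under an isometry. Hence each $\Phi_n$ continues meromorphically to $\Omega$.

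The degree one parts of $\Phi_1$ and $\Phi_{-1}$ are $f$ and $p$, and the degree two part of $\Phi_0$ is $\omega$. So $f$, $p$ and $\omega$ are meromorphic on $\Omega$, and $f\wedge p=\omega'$ has no residues. This gives (a) and (b). Formula \eqref{Liou} holds near $0$, and so off a discrete set by analyticity. Since the $V_n$ are positive everywhere, Lemma \ref{lem:ord} forces $e_n-e_{n-1}=1$ at every point. This is (c).

(iii) The stated transformation multiplies $\|\Phi_n\|$ by $|\gamma|^n$, so it preserves \eqref{Liou}. Conversely, let two pairs give the same $V_n$, and work near $0$. Both have $T_0=\exp\int_0^x\!\int_0^yV_0$. The function $\log(\tilde T_1/T_1)$ is harmonic, so $\tilde T_{\pm1}=|\gamma|^{\pm2}T_{\pm1}$ for a holomorphic germ $\gamma$ without zeros.

The pairs $(\tilde f,\tilde p)$ and $(\gamma f,\gamma^{-1}p)$ thus have the same $T_0$ and $T_{\pm1}$. By Theorem \ref{thm:R}(i) they have the same kernels \eqref{Gram}, and rigidity gives $U_\pm$. Finally, $\gamma=\langle U_+^{-1}\tilde f,e\rangle/\langle f,e\rangle$ for any $e\ne0$, so $\gamma$ is meromorphic on $\Omega$. $\square$

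\section{Hyperbolic equation}
\subsection{Positive solutions and total positivity}
Let $R=[0,x_*)\times[0,y_*)$ with $0<x_*,y_*\le\infty$. A smooth real kernel $K$ on $R$ is called \emph{extended totally positive} if $W_n[K]>0$ on $R$ for all $n\ge1$. Such a kernel satisfies
\begin{equation}\label{TP}
\det\big(K(x_i,y_j)\big)_{i,j=1}^n>0\qquad(x_1<\dots<x_n,\quad y_1<\dots<y_n);
\end{equation}
see \cite[chapter 2]{Karlin}. Indeed, functions whose successive Wronskians are positive on an interval have positive determinants at increasing points. One applies this first to the functions $\partial_y^jK(\cdot,y)$ and then to the functions $K(x_i,\cdot)$.

Every smooth positive solution of \eqref{V} on $R$ comes from positive $\tau_n$. After dividing them by the prefactor in \eqref{rec}, we may assume that $\tau_0=1$ on the edges $xy=0$.

\begin{theorem}\label{thm:hyp}
The map $(A,B)\mapsto(T_n[A,B])_{n\in\mathbb Z}$ is a bijection from the pairs of extended totally positive kernels on $R$ onto the smooth solutions of \eqref{T} on $R$ that satisfy $\tau_n>0$ for all $n$ and $\tau_0=1$ on the edges. Its inverse assigns to a solution its Riemann kernels. Moreover, for $n\ge0$,
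\begin{equation}\label{ineq}
\tau_n\ge W_n[A],\qquad \tau_{-n}\ge W_n[B]\qquad\text{on }R .
\end{equation}
\end{theorem}

\begin{remark}\rm
By \eqref{W}, an extended totally positive kernel is the same thing as a positive solution on the semi-infinite lattice. So any two such solutions can be joined at the site $0$, keeping their values on the edges, and no singularity appears in $R$. Conversely, every positive solution on $\mathbb Z$ splits into two such halves on all of $R$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:hyp}}
Let $A,B$ be extended totally positive. The integrand in \eqref{Tn} is symmetric in the $\xi_\alpha$ and in the $\eta_\beta$, so we may put both in increasing order. By \eqref{TP} and its confluent limits, the integrand is nonnegative. Keeping only the term $m=0$ gives \eqref{ineq} for $T_n$, and hence $T_n>0$.

By Theorem \ref{thm:R}, it remains to prove that the Riemann kernels of a positive solution satisfy $W_r[A]>0$ and $W_r[B]>0$ on all of $R$. By reflection of the lattice it suffices to treat $A$. We express $W_r[A]$ as a minor of a fundamental matrix of \eqref{LP}, and then prove that this minor is positive.

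\medskip\noindent\emph{Step 1: the fundamental matrix.}
Write \eqref{LP} in the variables $(\xi,\eta)$, and fix $x\in[0,x_*)$. For $l\in\mathbb Z$, let $u^l=(u^l_n)_{n\in\mathbb Z}$ be the solution with
\[
u^l_l=1\ \text{ on }\xi=x,\qquad u^l_{l-1}=0\ \text{ on }\eta=0 .
\]
It exists and is unique by \eqref{Vol} at the site $l-1$. From \eqref{LP} we get
\begin{equation}\label{tri}
\begin{aligned}
&u^l_n=0\ (n>l)&&\text{on }\xi=x,\\
&u^l_n=0\ (n<l),\quad u^l_l>0&&\text{on }\eta=0 .
\end{aligned}
\end{equation}
The last inequality holds because $\rho_lu_l^l$ is constant on $\eta=0$.

The derivative $\partial_xu^l$ with respect to the parameter is also a solution. Its component $l-1$ vanishes on $\eta=0$. On $\xi=x$, its component $l$ equals
\[
-\partial_\xi u^l_l=\partial_\xi\log\rho_l+u^l_{l-1}.
\]
The $\eta$-derivative of this expression is $V_l$, which also equals $\partial_\eta u_l^{l+1}$ on $\xi=x$. By uniqueness,
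\[
\partial_xu^l=u^{l+1}+c_l(x)u^l,\qquad c_l(x)=\partial_x\log\rho_l(x,0).
\]
Every solution also satisfies
\[
\partial_\eta(\rho_nu_n)=\rho_{n+1}u_{n+1}+(\partial_\eta\log\rho_n)\,\rho_nu_n .
\]

Put $M_r(k,l)=\det(u^{l+j}_{k+i})_{i,j=0}^{r-1}$ and $M_0=1$. By definition, $A(x,y)=(\rho_1u_1^1)(0,y)$. The last two relations are triangular, so
\begin{equation}\label{WM}
W_r[A](x,y)=\rho_1\cdots\rho_r\,M_r(1,1)\big|_{(\xi,\eta)=(0,y)} .
\end{equation}
It is therefore enough to prove that, for $0\le\xi\le x$ and $0\le\eta<y_*$,
\begin{equation}\label{claim}
M_r(l,l)>0,\qquad M_r(l\pm1,l)\ge0\qquad\text{for all }l\in\mathbb Z .
\end{equation}
This is trivial for $r=0$. Assume that it holds for some $r\ge0$.

\medskip\noindent\emph{Step 2: a Darboux--Crum transformation} \cite{Crum}.
Fix $l$, and put
\[
U=(u^l,\dots,u^{l+r-1}),\qquad C=M_r(l,l),\qquad C^\pm=M_r(l\pm1,l).
\]
Let $v$ be any solution of \eqref{LP}. Let $P$ be the minor of the matrix $(U,v)$ on the rows $l-1,\dots,l+r-1$, and $Q$ its minor on the rows $l,\dots,l+r$. We claim that
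\begin{equation}\label{Crum}
-\partial_\xi\Big(\rho_{l+r}\frac QC\Big)=\rho_{l+r}\frac{C^+}C\,\frac PC,\qquad
\partial_\eta\frac PC=V_{l+r-1}\frac{C^-}C\,\frac QC .
\end{equation}
For $r=0$ this is \eqref{LP}. For $r\ge1$, choose the vector $c(\xi,\eta)$ so that $w=v-Uc$ vanishes in the rows $l,\dots,l+r-1$. Then $Q/C=w_{l+r}$ and $P/C=(-1)^rw_{l-1}$. Moreover,
\begin{equation}\label{w}
-\rho_n^{-1}\partial_\xi(\rho_nw_n)=w_{n-1}+(Uc_\xi)_n,\qquad \partial_\eta w_n=V_nw_{n+1}-(Uc_\eta)_n .
\end{equation}
So on the rows $l,\dots,l+r-1$ we have
\[
Uc_\xi=(-w_{l-1},0,\dots,0)^{\rm T},\qquad Uc_\eta=(0,\dots,0,V_{l+r-1}w_{l+r})^{\rm T}.
\]
Cramer's rule gives
\[
(Uc_\xi)_{l+r}=(-1)^r\frac{C^+}Cw_{l-1},\qquad (Uc_\eta)_{l-1}=(-1)^{r-1}\frac{C^-}CV_{l+r-1}w_{l+r}.
\]
Substituting these in \eqref{w}, with $n=l+r$ and $n=l-1$ respectively, proves \eqref{Crum}.

\medskip\noindent\emph{Step 3: the induction.}
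By the induction hypothesis, \eqref{Crum} is a Dirac system for $F=\rho_{l+r}Q/C$ and $G=P/C$ with smooth nonnegative potentials. If its Goursat data $F^0,G^0$ are nonnegative, iteration of \eqref{Vol} gives $F\ge F^0$ and $G\ge G^0$ for $\xi\le x$.

First take $v=u^{l+r}$. Then $Q=M_{r+1}(l,l)$ and $P=M_{r+1}(l-1,l)$. By \eqref{tri}, $Q=1$ on $\xi=x$ and $P=0$ on $\eta=0$. Hence $Q>0$ and $P\ge0$.

Next take $v=(-1)^ru^{l-1}$. Then $Q=M_{r+1}(l,l-1)$ and $P=M_{r+1}(l-1,l-1)$. By \eqref{tri}, $Q=0$ on $\xi=x$ and $P>0$ on $\eta=0$. Hence $Q\ge0$.

Since $l$ was arbitrary, \eqref{claim} holds for $r+1$. By \eqref{WM}, the theorem follows. $\square$

\section{Concluding remarks}
We have shown that the relation between determinant entries and the auxiliary linear problem persists in two dimensions, where a derivation replaces the spectral parameter. Two Riemann functions provide exact generating functions. Positivity of all the $\tau$ functions makes these kernels positive definite in the elliptic case and totally positive in the hyperbolic case, and this leads to the two classifications.

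No condition on the dependence on $n$ was used. The theorems therefore apply to periodic lattices, about which a question was raised in \cite{KMO}. We have not characterized the pairs $(f,p)$ that give periodic or finite-gap solutions. It would be interesting to do so, and to compare \eqref{Phi} with the meromorphic potentials of \cite{DPW}.

\end{document}
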